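\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\notto{\mathrel{\not\to}}
\newcommand\ggnp{\ensuremath{\vec G(n,p)}}
\newcommand\ggnm{\ensuremath{\vec G(n,m)}}
\newcommand\pc{p_{\mathsf c}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Path correlations in random orientations: a short proof]
{Path correlations in randomly oriented\\ $G(n,p)$ and $G(n,m)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orient the edges of $G(n,p)$ or $G(n,m)$ by fair coin flips, and fix three
vertices $a,s,b$. Alm, Janson and Linusson found the asymptotic covariance of
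the events $\{a\to s\}$ and $\{s\to b\}$. Its sign changes at edge density
$1/2$ in the first model and at about $0.799$ in the second.

We give a short, self-contained proof of both results. For $G(n,p)$ it rests on
one geometric series, which bounds a sum over labellings of the vertices. The
correction factor for $G(n,m)$ is found by counting the $m$ edges under a
conditional measure. This also shows that the rate of convergence in $G(n,m)$
is $1/n$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\ggnp$ and $\ggnm$ be the random graphs $G(n,p)$ and $G(n,m)$ with the
direction of each edge chosen by an independent fair coin. Probabilities refer
to the graph and the coins together. An edge directed from $u$ to $v$ is called
the \emph{arc} $uv$, and $u\to v$ means that some directed path, possibly of
length zero, leads from $u$ to $v$. Given distinct vertices $a,s,b$, does
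$a\to s$ make $s\to b$ more likely or less likely?

Alm, Janson and Linusson \cite{AJL} answered this for both models when $n$ is
large and the edge density stays away from zero. The purpose of this note is to
prove their theorems, stated in Section~\ref{S:Main}, more simply. There are
three changes to the argument.

First, \cite{AJL} expresses the absence of each path by a directed cut. The cuts
are divided into ranges of sizes, and the intersections of the unbalanced ones
are then examined type by type. We place the vertices on two or three levels,
with no arc going upwards. A single computation then finds the main terms of
both the marginal and the joint probability, and leaves one exceptional event
to be bounded.

Second, for $\ggnm$ one needs the probability that $\ell$ given arcs are all
absent. In \cite[Lemma 3.2]{AJL} it is obtained from the hypergeometric
distribution by a change of measure, a passage to subsequences, several cases of
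convergence in probability, and dominated convergence. We obtain it, with an
error term, by substituting the identity \eqref{count} into itself once.

Third, the exponentially small errors are estimated in $\ggnp$ only, where the
edges are independent, and are carried over to $\ggnm$ by conditioning. This
removes the need for \cite[Lemma 3.1]{AJL} and for Hoeffding's theorem on
sampling without replacement.

Section~\ref{S:Lemmas} contains the two estimates that we need, and
Section~\ref{S:Proofs} derives the theorems from them. No result from the cited
works is used in the proofs.

\medskip
The question goes back to Linusson \cite{Lin}. Alm and Linusson treated random
tournaments, the case $p=1$, in \cite{AL1}, and then $\ggnp$ in \cite{AL2}.
The dominant configurations below are the ones identified in \cite{AL1,AJL},
and the reduction of $\ggnm$ to the probability of avoiding given arcs is from
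\cite{AJL}. Leander and Linusson \cite{LL} applied the method of \cite{AJL} to
two paths with four distinct endpoints. Densities of order $1/n$, where the
covariance behaves differently, are studied in \cite{AJL2}.

\section{Main Theorems}\label{S:Main}

Let $A:=\{a\notto s\}$ and $B:=\{s\notto b\}$. By symmetry $\P(A)=\P(B)$, so
\[
\Cov(A,B)=\P(A\cap B)-\P(A)^2 .
\]
This is also the covariance of $\{a\to s\}$ and $\{s\to b\}$, by taking
complements, and of $\{s\notto a\}$ and $\{b\notto s\}$, by reversing all arcs.
We write
\[
N:=\binom n2,\qquad y:=1-\frac p2,\qquad
\kappa=\kappa(p):=\frac{p(1-p)}{(2-p)^2}.
\]
Throughout, $n\to\infty$ and $p_0\in(0,1]$ is arbitrary but fixed. The constants
in $O(\cdot)$ depend at most on $p_0$. So does $c>0$, whose value may change
from one formula to the next.

The three theorems below are Theorems 2.1--2.3 of \cite{AJL}, with explicit
error terms in place of $o(1)$.

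\begin{theorem}\label{T:p}
In $\ggnp$, uniformly for $p_0\le p\le1$,
\[
\Cov(A,B)=\bigl(2p-1+O(e^{-cn})\bigr)y^{2n-3}
\qquad\text{and}\qquad
\frac{\Cov(A,B)}{\P(A\cap B)}=\frac{2p-1}3+O(e^{-cn}).
\]
Thus, for fixed $p$ and all large $n$, the covariance is negative if\/
$0<p<1/2$ and positive if\/ $1/2<p\le1$.
\end{theorem}

The picture behind the proof is the following. Put $a,s,b$ on levels $1,2,3$,
distribute the other vertices among these levels, and forbid all arcs that go
upwards. The cheapest way is to keep the other vertices together. There are
three levels to choose from, and each choice forbids $2n-3$ arcs. For $A$ alone
there are two levels, and each choice forbids $n-1$ arcs. This suggests the
covariance $3y^{2n-3}-(2y^{n-1})^2=(2p-1)y^{2n-3}$.

Fixing the number of edges moves the critical density.

\begin{theorem}\label{T:sign}
The equation $3e^{-2\kappa(p)}=4-2p$ has exactly one solution $\pc\approx0.799$
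in $[0,1]$. Let $m/N\to p\in(0,1]$. Then in $\ggnm$, for all large $n$,
$\Cov(A,B)$ is negative if $p<\pc$ and positive if $p>\pc$.
\end{theorem}

This is read off from a more precise statement.

\begin{theorem}\label{T:m}
In $\ggnm$, uniformly for $p:=m/N\in[p_0,1]$,
\begin{align*}
\Cov(A,B)&=\bigl(3e^{-2\kappa}-4+2p+O(1/n)\bigr)\,e^{-2\kappa}y^{2n-3}\\
&=\Bigl(\frac{3e^{-2\kappa}}{4-2p}-1+O(1/n)\Bigr)\P(A)^2 .
\end{align*}
\end{theorem}

The exponential rate in Theorem~\ref{T:p} was noted in \cite[Remark 4.6]{AJL}.
The rate in Theorem~\ref{T:m} was left open in \cite[Problem 4.7]{AJL}, and
Remark~\ref{R:rate} shows that $1/n$ is the true order.

\section{Two lemmas}\label{S:Lemmas}

For a labelling $f:W\to\{1,\dots,r\}$ of a finite set $W$, let $d(f)$ be the
number of unordered pairs in $W$ whose two labels differ.

\begin{lemma}\label{L:sum}
Let $r\in\{2,3,4\}$, $|W|=w\to\infty$ and $p_0\le p\le1$. Then
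\[
\sum_{f\text{ not constant}}y^{d(f)}=O(e^{-cw}).
\]
\end{lemma}

\begin{proof}
Choose a most frequent label of $f$, and let $j\ge1$ be the number of elements
with other labels. Then $d(f)\ge j(w-j)\ge jw/r$. At most $r(rw)^j$ labellings
have a given value of $j$, so the sum is at most
$r\sum_{j\ge1}(rw\,y^{w/r})^j$. The ratio of this geometric series is
exponentially small, because $y\le1-p_0/2$.
\end{proof}

Now fix $\ell$ arcs on $\ell$ different pairs of vertices, and let $q(\ell)$ be
the probability that all of them are absent. In $\ggnp$ we have
$q(\ell)=y^\ell$. In $\ggnm$ the edges form a uniform $m$-subset of the $N$
pairs, so here too $q(\ell)$ is the same for every choice of arcs.

\begin{lemma}\label{L:q}
In $\ggnm$, with $p=m/N$, we have for all $0\le\ell,m\le N$
\[
q(\ell)=y^\ell\exp\Bigl(-\kappa\,\frac{\ell(\ell-1)}{2N}
+O\Bigl(\frac{\ell^3}{N^2}\Bigr)\Bigr),
\]
where the implied constant is absolute.
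\end{lemma}

\begin{proof}
List the pairs as $e_1,\dots,e_N$ and forbid one direction on each. Let $F_k$ be
the event that none of $e_1,\dots,e_k$ carries its forbidden arc, so that
$\P(F_k)=q(k)\ge2^{-k}$. For $0\le k<N$ let
$x_k:=\P(e_{k+1}\text{ is an edge}\mid F_k)$; thus $x_0=p$. Since the direction
of $e_{k+1}$ is decided by an independent fair coin,
\[
q(k+1)=(1-x_k/2)\,q(k),\qquad
\P(e_{k+1}\text{ is an edge}\mid F_{k+1})=\frac{x_k/2}{1-x_k/2}=\varphi(x_k),
\]
where $\varphi(x):=x/(2-x)$.

Condition on $F_k$, where $1\le k<N$. By symmetry, each of the first $k$ pairs
is an edge with probability $\varphi(x_{k-1})$, and each of the others with
probability $x_k$. There are always exactly $pN$ edges. Hence
$pN=k\varphi(x_{k-1})+(N-k)x_k$, that is,
\begin{equation}\label{count}
x_k=p+\frac kN\bigl(x_k-\varphi(x_{k-1})\bigr).
\end{equation}
The bracket is a difference of two probabilities, so $|x_k-p|\le k/N$. Insert
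this in the right-hand side of \eqref{count}. As $|\varphi'|\le2$ on $[0,1]$ and
$p-\varphi(p)=(2-p)\kappa$, we get
\[
x_k=p+(2-p)\kappa\,\frac kN+O\Bigl(\frac{k^2}{N^2}\Bigr).
\]
Taylor's formula at $p$ now gives
$\log(1-x_k/2)=\log y-\kappa k/N+O(k^2/N^2)$. Sum over $0\le k<\ell$.
\end{proof}

\begin{remark}
Bounds like Lemma~\ref{L:sum} have been used for connectivity since Gilbert
\cite{Gil}, and we claim no novelty for it. It may overlap with a lemma of
Backelin which, according to \cite[Section 2]{AJL}, shortens the calculations of
\cite{AL2}; we have not seen that work. Identity \eqref{count} is a form of the
classical three-term recurrence for Krawtchouk polynomials. That recurrence is a
known source of asymptotics; see \cite{Dom} and, for ratios of consecutive
terms, \cite[Section 4.1]{SM}.
\end{remark}

\section{Proofs}\label{S:Proofs}

Put $(v_1,v_2,v_3):=(a,s,b)$. For $r\in\{2,3\}$, let $C_r$ be the event that
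$v_i\notto v_j$ whenever $1\le i<j\le r$. Then
\begin{equation}\label{split}
\one_A=\one_{C_2},\qquad \one_{A\cap B}=\one_{C_3}+\one_D,
\qquad\text{where } D:=A\cap B\cap\{a\to b\}.
\end{equation}

Fix $r$, and let $W$ consist of the $w=n-r$ vertices other than $v_1,\dots,v_r$.
Extend each labelling $f:W\to\{1,\dots,r\}$ by $f(v_i):=i$, and let $M_f$ be the
event that no arc $uv$ has $f(u)<f(v)$. Then
\begin{equation}\label{union}
C_r=\bigcup_f M_f .
\end{equation}
Indeed, on $M_f$ the label cannot increase along a path. Conversely, on $C_r$
we may take $f(u)$ to be the largest $j\le r$ with $u\to v_j$, or $1$ if there
is no such $j$.

The event $M_f$ forbids one arc on each pair with different labels. Whatever its
label, a vertex of $W$ differs from exactly $r-1$ of $v_1,\dots,v_r$. So in both
models
\begin{equation}\label{Mf}
\P(M_f)=q\bigl(\ell_r+d(f)\bigr),\qquad \ell_r:=\binom r2+(r-1)w,
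\end{equation}
where $d(f)$ still counts only pairs inside $W$. Note that $\ell_2=n-1$ and
$\ell_3=2n-3$. Write $M_i$ for $M_f$ when $f\equiv i$ on $W$, and let $Z_r$ be
the number of the events $M_1,\dots,M_r$ that occur. By \eqref{Mf},
$\E Z_r=r\,q(\ell_r)$.

\begin{lemma}\label{L:C}
In $\ggnp$ with $p\ge p_0$, we have
$\E|\one_{C_r}-Z_r|=O(e^{-cn}y^{\ell_r})$ for $r=2,3$.
\end{lemma}

\begin{proof}
We have
\[
|\one_{C_r}-Z_r|\le\sum_{f\text{ not constant on }W}\one_{M_f}
+\sum_{i<j}\one_{M_i\cap M_j}.
\]
If $Z_r=0$ this follows from \eqref{union}, and otherwise from
$Z_r-1\le\binom{Z_r}2$. The first sum has expectation $O(e^{-cn}y^{\ell_r})$ by
\eqref{Mf} and Lemma~\ref{L:sum}. The event $M_i\cap M_j$ forbids an arc between
every $u\in W$ and every $v_k$, $k\le r$, since $k\ne i$ or $k\ne j$. Its
probability is therefore at most $y^{rw}=O(e^{-cn}y^{\ell_r})$.
\end{proof}

\begin{lemma}\label{L:D}
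In $\ggnp$ with $p\ge p_0$, we have $\P(D)=O(e^{-cn}y^{2n-3})$.
\end{lemma}

\begin{proof}
On $D$ we have $s\notto a$ and $b\notto s$, since otherwise $s\to a\to b$ or
$a\to b\to s$. Hence the sets $X=\{u:s\to u\}$ and $Y=\{u:u\to s\}$ contain $s$
but neither $a$ nor $b$. No arc leaves $X$, and no arc enters $Y$.

Now fix any two sets $X,Y$ that contain $s$ but neither $a$ nor $b$, and forbid
the arcs that leave $X$ or enter $Y$. Membership in $X$ and $Y$ amounts to a
labelling $f$, with four labels, of the set $W$ of the other $w=n-3$ vertices.
Each pair in $W$ with different labels has a forbidden arc. Moreover, for
$u\in W$:
\begin{itemize}
\item if $u$ lies in both sets, it has no edge to $a$, and if it lies in
neither, it has no edge to $s$, in either direction;
\item if $u$ lies only in $X$, the arcs $ua,us,ub$ are forbidden, and if it lies
only in $Y$, their reverses are.
\end{itemize}
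By independence, all forbidden arcs are absent with probability at most
$\theta^wy^{d(f)}$, where $\theta:=\max(1-p,\,y^3)$. Summing over $f$ with
Lemma~\ref{L:sum} gives $\P(D)\le(4+o(1))\theta^{n-3}$. This suffices, because
$1-p=y^2-p^2/4$ and $y\le1-p^2/4$ show that $\theta\le(1-p_0^2/4)y^2$.
\end{proof}

\begin{lemma}\label{L:both}
In $\ggnp$ with $p\ge p_0$, and in $\ggnm$ with $p=m/N\ge p_0$,
\[
\P(A)=2q(n-1)+O(e^{-cn}y^{n-1}),\qquad
\P(A\cap B)=3q(2n-3)+O(e^{-cn}y^{2n-3}).
\]
\end{lemma}

\begin{proof}
For $\ggnp$, take expectations in \eqref{split} and use Lemmas \ref{L:C}
and~\ref{L:D} together with $\E Z_r=r\,q(\ell_r)$.

For $\ggnm$ we use a standard conditioning argument, a crude form of Pittel's
inequality (see \cite[Section 1.4]{JLR}). The model $\ggnm$ is $\ggnp$
conditioned on having $m$ edges. When $p=m/N$, the number $m$ is a mode of the
binomial edge count, so this condition has probability at least $1/(N+1)$.
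Conditioning therefore multiplies the expectation of a nonnegative variable by
at most $N+1$. Hence Lemmas \ref{L:C} and~\ref{L:D} hold in $\ggnm$ with a
smaller $c$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:p}]
Put $q(\ell)=y^\ell$ in Lemma~\ref{L:both} and note that $3-4y=2p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:m}]
For $\ell=n-1$ and $\ell=2n-3$, the quotient $\ell(\ell-1)/(2N)$ is $1+O(1/n)$
and $4+O(1/n)$ respectively, and $\ell^3/N^2=O(1/n)$. Since $\kappa$ is bounded
and $4y=4-2p$, Lemmas \ref{L:q} and~\ref{L:both} give
\[
\P(A)^2=\bigl(4-2p+O(1/n)\bigr)e^{-2\kappa}y^{2n-3},\qquad
\P(A\cap B)=\bigl(3+O(1/n)\bigr)e^{-4\kappa}y^{2n-3}.
\]
Their difference gives the first formula and their quotient the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sign}]
As in \cite{AJL}, we check that $h(p):=3e^{-2\kappa(p)}-4+2p$ is increasing. On
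$[0,1]$ we have $(2-p)^3\ge8-12p$, and so
$\kappa'(p)=(2-3p)/(2-p)^3\le1/4$. Since $\kappa\ge0$, it follows that
$h'=2-6\kappa'e^{-2\kappa}\ge1/2$. As $h(0)=-1$ and $h(1)=1$, there is exactly
one zero $\pc$; numerically, $h(0.799)<0<h(0.8)$. If $m/N\to p\in(0,1]$ and
$p\ne\pc$, then $h(m/N)\to h(p)\ne0$, and by Theorem~\ref{T:m} the covariance
eventually has the sign of $h(p)$.
\end{proof}

\begin{remark}\label{R:rate}
One more substitution in \eqref{count} shows that the error term in
Theorem~\ref{T:m} is sharp. Let $1\le k\le2n$ and $t:=k/N$. Both $x_k$ and
$x_{k-1}$ equal $p+(2-p)\kappa t+O(n^{-2})$, so \eqref{count} gives
\[
\frac{x_k-p}{2-p}=\kappa t+\kappa\bigl(1-\varphi'(p)\bigr)t^2+O(n^{-3}).
\]
Put $\lambda:=\kappa(1-\varphi'(p))+\kappa^2/2$. Taking logarithms and summing
as before, we find
\[
\log q(\ell)=\ell\log y-\kappa\,\frac{\ell(\ell-1)}{2N}
-\lambda\,\frac{\ell^3}{3N^2}+O(n^{-2}),\qquad \ell\le2n .
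\]
Up to $O(n^{-2})$, the two fractions are $1-2/n$ and $4/(3n)$ for $\ell=n-1$,
and $4-10/n$ and $32/(3n)$ for $\ell=2n-3$. Thus, by Lemma~\ref{L:both}, for
$p=m/N\ge p_0$,
\[
\frac{\P(A\cap B)}{\P(A)^2}
=\frac{3e^{-2\kappa}}{4-2p}\Bigl(1+\frac{\gamma}{n}+O(n^{-2})\Bigr),
\qquad
\gamma:=6\kappa-8\lambda=\frac{2p(1-p)(4+2p+p^2)}{(2-p)^4}.
\]
The coefficient $\gamma$ is positive for $0<p<1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJL} S. E. Alm, S. Janson and S. Linusson,
Correlations for paths in random orientations of $G(n,p)$ and $G(n,m)$,
\emph{Random Structures Algorithms} \textbf{39} (2011), 486--506.
arXiv:0906.0720.

\bibitem{AJL2} S. E. Alm, S. Janson and S. Linusson,
First critical probability for a problem on random orientations in $G(n,p)$,
\emph{Electron. J. Probab.} \textbf{19} (2014), Article 69.

\bibitem{AL1} S. E. Alm and S. Linusson,
A counter-intuitive correlation in a random tournament,
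\emph{Combin. Probab. Comput.} \textbf{20} (2011), 1--9.

\bibitem{AL2} S. E. Alm and S. Linusson,
Correlations for paths in random orientations of $G(n,p)$,
preprint (2009); an earlier version of \cite{AJL}.

\bibitem{Dom} D. Dominici,
Asymptotic analysis of the Krawtchouk polynomials by the WKB method,
arXiv:math/0501042.

\bibitem{Gil} E. N. Gilbert, Random graphs,
\emph{Ann. Math. Statist.} \textbf{30} (1959), 1141--1144.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski,
\emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{LL} M. Leander and S. Linusson,
Correlation of paths between distinct vertices in a randomly oriented graph,
\emph{Math. Scand.} \textbf{116} (2015), 287--300.

\bibitem{Lin} S. Linusson,
A note on correlations in randomly oriented graphs, arXiv:0905.2881.

\bibitem{SM} A. Soria Lorente and J. Michel,
A reciprocal-Gamma Mehler--Heine limit for Krawtchouk--Sobolev type orthogonal
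polynomials with an exterior mass point, arXiv:2609.25060.

\end{thebibliography}

\end{document}
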